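# Goldstino gap in a Bose-Fermi mixture at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gap of the Goldstino in a Bose-Fermi mixture with weakly broken supersymmetry, without assuming weak interactions. The known Gell-Mann–Oakes–Renner (GOR) relation contains the kinetic energy, which diverges for zero-range forces. We derive a cutoff-independent relation, valid at any scattering length, temperature and composition, that expresses the GOR frequency through the equation of state of the supersymmetric gas. It includes effective-range and three-body effects. A priori this frequency is only the centroid of the spectrum, and we give a sufficient condition for it to be the position of a sharp line in the thermodynamic limit. For the lattice model we prove sharpness in two cases: the bosonic ground state at any repulsion away from first-order transitions, and a Fermi gas at any temperature for all but countably many couplings. As applications we obtain the gap at unitarity and the first correction to the mean-field gap in the normal phase, the latter for unequal scattering lengths.

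## I. Introduction

Supersymmetry can be realized in a nonrelativistic gas whose bosons and fermions have the same mass and the same interactions. At finite density it is spontaneously broken, and the associated collective mode is a fermion, the Goldstino [1–4]. In a mixture of isotopes the masses and scattering lengths never match exactly. The Goldstino then acquires a gap, and a prediction for this gap is needed to identify the mode.

Lai and Yang studied the shift and broadening of the line in a lattice model, using a mean-field decoupling and an assumed form of the memory kernel [5]. Tajima, Hidaka and Satow derived a general GOR relation for the gap and compared it with the random phase approximation (RPA) [6]. Later work on tunneling [7], spinful mixtures [8] and mediated interactions [9] evaluates the gap at the mean-field or RPA level.

Two problems remain. First, the relation of Ref. [6] is written with bare quantities. Its kinetic term diverges in the zero-range limit, and its form in terms of Tan's contact is restricted to weak coupling. The extension to strong coupling and finite effective range was left open there. Second, the derivation assumes that a Goldstino pole exists and that the memory function is regular near it. This is a real assumption. In the ideal gas, a mass imbalance broadens the line by as much as it shifts it.

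In this work we solve the first problem in general and the second in two limits. The main observation is that the double commutator in the GOR relation is itself a supersymmetric operator. It therefore generates a displacement within the family of supersymmetric gases, and this displacement can be read off from few-body observables. The result is Eq. (9).

The contact term of Eq. (9) is the analog of the radio-frequency clock shift [10], which has been used to measure the contact near an SU(2)-symmetric point [11]. In that problem the two states have equal masses. Here the mass changes, and we find that the mass imbalance couples to the total energy.

Section II derives the gap formula and states the results on sharpness. Section III evaluates the gap beyond mean-field theory, and Sec. IV summarizes. Appendices A and B contain the two proofs of sharpness. Appendix C contains the second-order calculation in the normal phase.

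## II. Formalism

### A. Model

We set $\hbar=k_B=1$ and regularize the contact interactions on a cubic lattice of unit spacing:

$$
H=\frac{K_b}{m_b}+\frac{K_f}{m_f}+U_{bb}D_{bb}+U_{bf}D_{bf}+V_s-\mu_bN_b-\mu_fN_f. \tag{1}
$$

Here $K_\sigma=\sum_{\mathbf k}\varepsilon_{\mathbf k}n_{\mathbf k\sigma}$ with $\varepsilon_{\mathbf k}=\sum_i(1-\cos k_i)\simeq k^2/2$, and

$$
D_{bb}=\tfrac12\sum_x b_x^\dagger b_x^\dagger b_xb_x,\qquad D_{bf}=\sum_x b_x^\dagger b_xf_x^\dagger f_x .
$$

The term $V_s$ collects any further short-range two- and three-body forces. These fix the effective ranges and the three-body parameters. We write $K=K_b+K_f$, $D=D_{bb}+D_{bf}$ and $N=N_b+N_f$. The densities are $n_b$, $n_f$ and $n=n_b+n_f$, the volume is $V$, and the reduced mass is $m_r$.

The supercharge $Q=\sum_xb_x^\dagger f_x$ obeys

$$
Q^2=0,\qquad \{Q,Q^\dagger\}=N. \tag{2}
$$

We decompose $H=H_0+B-\Delta\mu N_f$, where $H_0$ is supersymmetric with mass $m$, $B$ is the breaking term, and $\Delta\mu=\mu_f-\mu_b$. The last quantity need not be small. We also define

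$$
\alpha=\frac1{m_f}-\frac1{m_b},\qquad \chi=\frac{m_b-m_f}{m_b+m_f}\simeq\frac{m\alpha}2,\qquad \Delta U=U_{bf}-U_{bb}.
$$

The normalized Goldstino spectral function at zero momentum is defined by

$$
\frac1N\langle\{Q(t),Q^\dagger\}\rangle=\int d\omega\,A(\omega)e^{-i\omega t}. \tag{3}
$$

Differentiating at $t=0$ gives its centroid,

$$
\bar\omega=-\Delta\mu+\frac{\langle W\rangle}{N},\qquad W=\{Q,[B,Q^\dagger]\}. \tag{4}
$$

For $V_s=0$ the commutators give

$$
W=\alpha K+2\Delta U D. \tag{5}
$$

Equations (4) and (5) are the GOR frequency of Ref. [6]. The momentum distributions have $k^{-4}$ tails [12], so $\langle K\rangle$ diverges linearly with the cutoff.

### B. GOR relation and the equation of state

The operator $W$ has three properties. They hold in the continuum as well as on the lattice.

(i) *$W$ is Hermitian and supersymmetric.* Since $[B,N]=0$, Eq. (2) gives the second form $W=\{[Q,B],Q^\dagger\}$, which is the adjoint of the first. The first form commutes with $Q$ because $Q^2=0$. The second commutes with $Q^\dagger$ for the same reason.

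(ii) *A short-range $k$-body term in $B$ gives a short-range $k$-body term in $W$.* This follows because $Q$ is a local one-body operator.

(iii) *On $k$ particles, $W$ is $k$ times the difference between superpartners.* Let $|i\rangle$ and $|j\rangle$ be $k$-particle states annihilated by $Q$, for example states of $k$ bosons. Their partners are $|i'\rangle=Q^\dagger|i\rangle/\sqrt k$ and $|j'\rangle=Q^\dagger|j\rangle/\sqrt k$. Using $QQ^\dagger|i\rangle=k|i\rangle$, we find

$$
\langle i|W|j\rangle=k\left(\langle i'|B|j'\rangle-\langle i|B|j\rangle\right). \tag{6}
$$

By (i) and (ii), $H_0+sW$ is again a supersymmetric gas with short-range forces. Let $F(s)$ be its free energy at fixed $T$, $V$, $N_b$ and $N_f$. To first order in $B$, the average in Eq. (4) can be taken in the supersymmetric gas. The Hellmann–Feynman theorem then gives

$$
\bar\omega=-\Delta\mu+\frac1N\frac{dF}{ds}\bigg|_{s=0}. \tag{7}
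$$

We now use low-energy universality, which is the only physical input. At densities and temperatures small on the scale of the force range, $F$ depends on the microscopic Hamiltonian through $m$, the scattering length $a$, a three-body parameter $\kappa$ and, as a correction, the effective range $r_e$ [12–14]. Equation (6) determines how each of these depends on $s$.

*One particle.* The difference between the partners is $\alpha\varepsilon_{\mathbf k}$, so $d(1/m)/ds=\alpha$.

*Two particles.* The partner of a $bb$ state is the $bf$ state with the same even spatial wave function. Let $h_{bb}$ and $h_{bf}$ be the relative Hamiltonians at zero total momentum, each with its own reduced mass. By Eq. (6), $W$ acts in the even waves as $2(h_{bf}-h_{bb})$. To first order in $B$, each even-wave phase shift at fixed relative momentum therefore changes at the rate $2(\delta_{bf}-\delta_{bb})$.

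*Three particles.* Choose a $bbb$ trimer and its $bbf$ partner. Define $\kappa$ for each by writing its energy as $-\kappa^2$ times the mean inverse mass of its constituents. The two levels are split by $-\alpha\kappa^2/3-2\kappa\Delta\kappa/m$, where $\Delta\kappa=\kappa_{bbf}-\kappa_{bbb}$. By Eq. (6), three times this splitting equals $d(-\kappa^2/m)/ds$, and the terms in $\alpha$ cancel.

Altogether,

$$
\frac{d(1/m)}{ds}=\alpha,\qquad \frac{d(1/a)}{ds}=2\Delta(1/a),\qquad \frac{dr_e}{ds}=2\Delta r_e,\qquad \frac{d\kappa}{ds}=3\Delta\kappa, \tag{8}
$$

where $\Delta$ on a two-body parameter means the $bf$ value minus the $bb$ value.

Changing $1/m$ with all these lengths fixed rescales the whole energy spectrum. Hence $\partial F/\partial(1/m)=mE$, where $E$ is the total internal energy. The total contact $C$ is defined by $\partial F/\partial(1/a)=-C/(4\pi m)$. Inserting Eq. (8) into Eq. (7), we obtain

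$$
\boxed{\;\bar\omega=-\Delta\mu+2\chi\frac EN+\frac{C}{2\pi mN}\left(\frac1{a_{bb}}-\frac1{a_{bf}}\right)+\frac{2\Delta r_e}{N}\frac{\partial F}{\partial r_e}+\frac{3\Delta\kappa}{N}\frac{\partial F}{\partial\kappa}\;} \tag{9}
$$

This relation is of first order in the breaking and of all orders in the interaction. It holds at any composition, above or below the condensation temperature $T_{\rm BEC}$. Every coefficient is a finite thermodynamic property of the supersymmetric gas, and the last is proportional to the three-body contact [13].

In mean-field theory the interaction energy per particle is $4\pi an_b/m$, and $C/N=16\pi^2a^2n_b$. Equation (9) then reduces to the Hartree–Fock result of Ref. [6].

### C. Finite symmetry breaking

For $V_s=0$ the cancellation of the divergence can be seen directly, with no expansion in the breaking. The two-body problem gives

$$
U_{bb}=\frac{2u_b}{m_b},\qquad U_{bf}=\frac{u_f}{m_r},\qquad \frac1{u_{b}}=\frac1{2\pi a_{bb}}-I,\qquad \frac1{u_{f}}=\frac1{2\pi a_{bf}}-I,
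$$

where $I=\int d^3k\,(2\pi)^{-3}\varepsilon_{\mathbf k}^{-1}$. The contacts are $C_{bb}=4u_b^2\langle D_{bb}\rangle$ and $C_{bf}=4u_f^2\langle D_{bf}\rangle$, and $C$ is their sum.

Since $1/m_r=2/m_b+\alpha$, we can write $\Delta U$ in two ways:

$$
\Delta U=\alpha u_b+\frac{u_f-u_b}{m_r}=\alpha u_f+\frac{2(u_f-u_b)}{m_b}.
$$

In Eq. (5) we use the first form for $D_{bb}$ and the second for $D_{bf}$. With $\rho=u_f/u_b$, this gives the identity

$$
N(\bar\omega+\Delta\mu)=\alpha\left[\langle K\rangle-\frac{IC}2+\frac{C_{bb}}{4\pi a_{bb}}+\frac{C_{bf}}{4\pi a_{bf}}\right]+\frac1{4\pi}\left(\frac1{a_{bb}}-\frac1{a_{bf}}\right)\left(\frac{\rho\,C_{bb}}{m_r}+\frac{2C_{bf}}{\rho\,m_b}\right). \tag{10}
$$

It holds for any mass ratio and any pair of scattering lengths. The term $-IC/2$ subtracts the $k^{-4}$ tails from $\langle K\rangle$, and at the supersymmetric point the square bracket equals $mE$.

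In the zero-range limit $\rho\to1$, and linearization gives the first three terms of Eq. (9). In the Born limit $\rho\to a_{bf}/a_{bb}$, and for equal masses we recover the contact formula of Ref. [6].

### D. Sharpness of the Goldstino line

To identify $\bar\omega$ with the gap $\omega_G$, the width of the line must be negligible compared with the breaking. Replace $B$ by $\theta B$. We call the line *sharp* if, for every $\eta>0$,

$$
\lim_{\theta\to0}\;\limsup_{V\to\infty}\int_{|\omega-\bar\omega|>\eta|\theta|}A(\omega)\,d\omega=0. \tag{11}
$$

The thermodynamic limit is taken first. The perturbation then exceeds the level spacing, and ordinary perturbation theory does not establish Eq. (11).

A sufficient condition is as follows. Define $Y$ by $\theta Y=[Q,H]-\bar\omega Q$. The spectral measure of $Y$, normalized as in Eq. (3), is

$$
\sigma_\theta(d\omega)=\theta^{-2}(\omega-\bar\omega)^2A(\omega)\,d\omega .
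$$

Suppose that in infinite volume $\sigma_\theta$ converges weakly to a finite measure $\sigma_0$ as $\theta\to0$. Let $\mathcal D=\sigma_0(\{-\Delta\mu\})$, which is the weight of the part of $Y$ conserved by $H_0$.

For fixed $\Omega>0$, the weight of $A$ in $\eta|\theta|<|\omega-\bar\omega|\le\Omega$ is at most $\sigma_\theta(|\omega-\bar\omega|\le\Omega)/\eta^2$. The weight beyond $\Omega$ is at most $\theta^2\sigma_\theta(\mathbb R)/\Omega^2$. Letting $\theta\to0$ and then $\Omega\to0$, we obtain

$$
\limsup_{\theta\to0}\int_{|\omega-\bar\omega|>\eta|\theta|}A(\omega)\,d\omega\le\frac{\mathcal D}{\eta^2}. \tag{12}
$$

The line is therefore sharp if $\mathcal D=0$, that is, if $[Q,B]$ overlaps with no conserved supercharge other than $Q$. This requires less than a regular memory function, since the correlations of $Y$ may decay arbitrarily slowly. It fails for the ideal gas, where every $b_{\mathbf k}^\dagger f_{\mathbf k}$ is conserved.

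In two cases we prove sharpness with no dynamical assumption. Both concern the lattice model with $V_s=0$ on a torus of side $L$, in any dimension $d$. In both, the state is specified by its particle content, so $\Delta\mu$ only shifts $\omega$ and we set it to zero.

**Statement I (bosonic ground state).** *Let $H_0=K/m+UD-\mu N$ with $U>0$, and let $B=\beta_1K_f+\beta_2D_{bf}$ with real $\beta_1,\beta_2$. Let $E_j$ be the lowest eigenvalue of $H_0+\theta B$ with $N_f=j$. Assume that $e(1/m,U,\mu)=\lim_{L\to\infty}E_0/L^d$ is differentiable at the given parameters and that $n=-\partial e/\partial\mu>0$. Then*

$$
\lim_{\theta\to0}\;\limsup_{L\to\infty}\left|\frac{E_1-E_0}{\theta}-w\right|=0,\qquad w=\frac1n\left(\beta_1\frac{\partial e}{\partial(1/m)}+2\beta_2\frac{\partial e}{\partial U}\right), \tag{13}
$$

*and the line is sharp in the lowest state with $N_f=0$.*

To first order, the GOR frequency is thus both the position of the line and the true threshold for creating a fermion. The function $e$ is concave and hence differentiable almost everywhere. Only first-order transitions are excluded, and the statement covers superfluid and Mott phases alike.

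**Statement II (Fermi gas).** *Let the state be an ideal Fermi gas at any temperature and any positive density, with no bosons. For every real $U_{bf}$ outside a countable set, the line is sharp as $\theta=\alpha\to0$ at fixed $m_f$. Its position is $\alpha\langle K_f\rangle/N$.*

The proofs are given in Appendices A and B.

## III. Goldstino gap beyond mean-field theory

In this section we take $d=3$, neglect the range and three-body terms, and write $\Delta a=a_{bf}-a_{bb}$ and $\lambda=\sqrt{2\pi/(mT)}$.

### A. Normal phase

We first consider the weakly interacting gas above $T_{\rm BEC}$, which is the regime of Ref. [6]. Let $z_b$ and $z_f$ be the ideal-gas fugacities at the given densities. Set $p_r^b=z_b^r$ and $p_r^f=-(-z_f)^r$, and define

$$
S_{x|yz}=\sum_{r,s,t\ge1}\frac{p^x_r\,p^y_s\,p^z_t}{\sqrt{rst}\,(r+s)(r+t)},\qquad x,y,z\in\{b,f\}. \tag{14}
$$

For $z_f>1$ these quantities are defined by the integral (C2). The sum $S_{b|bb}$ is the Lee–Yang function of the Bose gas [15].

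Appendix C gives the position of the line through second order in the scattering lengths:

$$
\omega_G=-\Delta\mu+2\chi\frac EN+\frac{8\pi\Delta a}{m}\left\{n_b-\frac{2}{n\lambda^7}\Big[(3a_{bb}+a_{bf})S_{b|bb}+2a_{bb}S_{b|bf}-2a_{bf}S_{f|bf}-\Delta a\,S_{f|bb}\Big]\right\}. \tag{15}
$$

The omitted terms are of orders $a^3$, $\chi a$ and $\chi^2/a$, and we require $|\chi|E/N\ll4\pi a_{bf}n/m$.

The part of Eq. (15) linear in $\Delta a$ is Eq. (9). The full expression also contains the term of second order in the breaking, so $\Delta a/a$ need not be small. This matters for $^{173}$Yb–$^{174}$Yb, where $\chi\simeq0.003$ but $a_{bf}/a_{bb}\simeq1.32$ [6]. At equal masses the RPA gives only the term $n_b$ in the braces.

To estimate the correction, take $n_f\ll n_b$ and approach $T_{\rm BEC}$ while staying outside the critical region. At $z_b=1$ we have $S_{b|bb}=\sum_rr^{-1/2}j_r^2$, where

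$$
j_r=\sum_{s\ge1}\frac{s^{-1/2}}{r+s}\simeq\frac{\pi}{\sqrt r}+\frac{\zeta(1/2)}{r}-\frac{\zeta(-1/2)}{r^2}+\frac{\zeta(-3/2)}{r^3}.
$$

The sum over $r$ reduces to zeta values and gives $S_{b|bb}\simeq14.4$. The mean-field shift $8\pi n_b\Delta a/m$ is then multiplied by

$$
1-4.2\,\frac{3a_{bb}+a_{bf}}{\lambda}. \tag{16}
$$

For nearly equal scattering lengths this is $1-3.1\,k_ba$, with $k_b=(6\pi^2n_b)^{1/3}$. The correction is of order unity already at $k_ba=0.2$. In a boson-rich mixture near $T_{\rm BEC}$, such couplings call for Eq. (9) with a nonperturbative contact.

### B. Unitarity

For $n\lambda^3\ll1$, the Beth–Uhlenbeck formula [16] gives the interaction free energy of the supersymmetric gas at any $a$:

$$
\frac{F_{\rm int}}V=-\sqrt2\,T\lambda^3n_bn\,e^{y^2}(1+\operatorname{erf}y),\qquad y=\frac{\lambda}{\sqrt{2\pi}\,a}.
$$

Quantum statistics adds $-2^{-5/2}T\lambda^3(n_b^2-n_f^2)$ to the pressure $P$. At $1/a=0$ we have $C/N=16\pi\lambda^2n_b$ and $E=3PV/2$. Equation (9) becomes

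$$
\bar\omega=-\Delta\mu+3\chi T\left[1-\frac{\lambda^3(9n_b-n_f)}{2^{5/2}}\right]+\frac{8\lambda^2n_b}{m}\left(\frac1{a_{bb}}-\frac1{a_{bf}}\right). \tag{17}
$$

This result refers to the gas branch in which trimers are not populated. It is finite at resonance, where the mean-field expression diverges.

### C. Condensed phase

For $T=0$ and $n_f=0$, we insert the Lee–Huang–Yang energy [17] into Eq. (9) and obtain

$$
\omega_G=-\Delta\mu+\frac{4\pi n}{m}\left[\chi a\left(1+\frac{128}{15}\sqrt{\frac{na^3}{\pi}}\right)+\Delta a\left(1+\frac{64}{3}\sqrt{\frac{na^3}\pi}\right)\right]. \tag{18}
$$

This provides an independent check, because $\omega_G+\Delta\mu$ must equal the Bose-polaron energy minus $\mu_b$. The second-order polaron energy is

$$
\frac{2\pi na_{bf}}{m_r}\left[1+\mathcal A(m_f/m_b)\,a_{bf}\sqrt{8\pi na_{bb}}\right],
$$

with $\mathcal A$ given in Eq. (S12) of Ref. [18]. Expanding that function gives $\mathcal A(1+x)=(8\sqrt2/3\pi)(1+x/10+\cdots)$. With $x\simeq-2\chi$, both coefficients $128/15$ and $64/3$ are reproduced. The first confirms that the mass imbalance couples to the total energy.

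## IV. Summary

We have expressed the GOR frequency of the Goldstino through the equation of state of the supersymmetric gas. The result, Eq. (9), is free of the cutoff, holds at any scattering length, and includes the effective range and the three-body parameter. We have used it at unitarity and checked it against the Bose polaron. In the normal phase we have obtained the gap through order $a^2$, where the correction to the RPA can be large.

For the lattice model we have proved that the line is sharp in the thermodynamic limit for the bosonic ground state and for a Fermi gas. We have not proved this when both species have finite density. There Eq. (9) gives the centroid, and its identification with a sharp line rests on the condition $\mathcal D=0$. Inelastic three-body loss has been neglected throughout.

## Appendix A: Proof of Statement I

The idea is that a fermion in a low-energy state is shared equally among all particles in a large cube, so that it samples bulk averages. The strategy is modeled on the one-block estimate of hydrodynamic limit theory [19].

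Below, $n_x$ is the total occupation of site $x$, and $c$ denotes constants independent of $L$, $\ell$ and $\theta$. The set $\Lambda$ is a cube of side $\ell\ll L$. The operators $N_\Lambda$, $B_\Lambda$ and $W_\Lambda$ contain the site and bond terms inside $\Lambda$, where $W=\beta_1K+2\beta_2D$.

### 1. Energy bounds

Consider boson Hamiltonians

$$
-\sum_{\langle xy\rangle}t_{xy}(b_x^\dagger b_y+{\rm h.c.})+\sum_x\left(\tfrac12U_xn_x^2-\mu_xn_x\right)
$$

with bounded coefficients, $t_{xy}\ge0$ and $U_x\ge U/2$. In a ground state, choose the site $x$ that maximizes $M^2=\langle n_x^2\rangle$. Replacing the state of this site by the vacuum removes all terms containing $x$ and cannot lower the energy. Hence $UM^2/4\le cM$, so $M\le c$.

By the variational principle, changing $p$ coefficients within this class changes the ground-state energy by at most $cp$. Cutting the torus into cubes then shows that $e$ exists and that an isolated cube has energy $\ell^de+O(\ell^{d-1})$. Lowering a single $U_x$ to $U/2$ gives

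$$
n_x^2\le c(1+H_0-E_0). \tag{A1}
$$

Let $O_\Lambda$ be either $W_\Lambda-wn\ell^d$ or $N_\Lambda-n\ell^d$. Cutting out $\Lambda$ and using the differentiability of $e$, we find

$$
H_0\pm sO_\Lambda\ge E_0-o(s)\,\ell^d-c\ell^{d-1}.
$$

The choice $s=\ell^{-1/2}$ gives, in any state,

$$
|\langle O_\Lambda\rangle|\le\eta_\ell\,\big\langle\ell^d+\ell(H_0-E_0)\big\rangle, \tag{A2}
$$

where $\eta_\ell\ge\ell^{-1/2}$ and $\eta_\ell\to0$ as $\ell\to\infty$.

Both inequalities are lower bounds on Hamiltonians that treat all particles alike and have nonpositive off-diagonal elements. By the Perron–Frobenius theorem, the minimum over all wave functions is attained by a symmetric one. Thus (A1), (A2) and $H_0\ge E_0$ also hold with one fermion.

### 2. Reduction to a cube

In a ground state with $N_f=0$, let $w_L=\langle W\rangle/N$. Concavity and differentiability of $e$ imply $w_L\to w$. Using the superpartner of this state as a trial state, Eq. (6) gives

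$$
E_1-E_0\le\theta w_L. \tag{A3}
$$

Let $\varphi$ be a normalized real ground state with one fermion and a definite $N$. From now on averages refer to $\varphi$. With $\delta=\langle H_0-E_0\rangle\ge0$, we have

$$
E_1-E_0=\delta+\theta\langle B\rangle. \tag{A4}
$$

Let $P_x$ project the fermion onto site $x$. The operator $\sum_xP_xH_0P_x$ differs from $H_0$ only by the fermion hopping, which is bounded. Applying (A1) to each $P_x\varphi$ gives, for every lattice vector $v$,

$$
\sum_x\langle P_x\,n_{x+v}^2\rangle\le c(1+\delta). \tag{A5}
$$

In particular $|\langle B\rangle|\le c(1+\delta)$. Equations (A3) and (A4) then give $\delta\le c|\theta|$ for small $\theta$. It remains to show that $\langle B\rangle\to w$ as $\delta\to0$, uniformly for large $L$.

Let $P_\Lambda=\sum_{x\in\Lambda}P_x$, and let $\varphi_{\Lambda k}$ be the component of $P_\Lambda\varphi$ with $N_\Lambda=k$. Write $\sum'=\ell^{-d}\sum_{\Lambda,k}$, where $\Lambda$ runs over all translates. Then

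$$
{\sum}'\|\varphi_{\Lambda k}\|^2=1,\qquad \langle B\rangle={\sum}'\langle\varphi_{\Lambda k},B_\Lambda\varphi_{\Lambda k}\rangle+O(1/\ell). \tag{A6}
$$

The error arises because each bond lies in only $\ell^{d-1}(\ell-1)$ cubes.

Let $T_\Lambda$ be the hopping on any $p$ bonds placed rigidly relative to $\Lambda$. From $\pm(b_y^\dagger b_z+{\rm h.c.})\le n_y+n_z$, Eq. (A5) and the boundedness of the fermion hopping,

$$
\ell^{-d}\sum_\Lambda|\langle P_\Lambda\varphi,T_\Lambda\varphi\rangle|\le cp. \tag{A7}
$$

Only the hopping across the boundary of $\Lambda$ fails to commute with $P_\Lambda$ and $N_\Lambda$. Hence

$$
{\sum}'\langle\varphi_{\Lambda k},(H_0-E_0)\varphi_{\Lambda k}\rangle\le\delta+c\ell^{d-1},
$$

and (A2) gives $\sum'|\langle\varphi_{\Lambda k},O_\Lambda\varphi_{\Lambda k}\rangle|\le c\eta_\ell\ell^d$.

Call $k$ *good* if $n\ell^d/2\le k\le2n\ell^d$. The other values of $k$ carry total weight at most $c\eta_\ell$. By (A5) and the Cauchy–Schwarz inequality, they contribute at most $c\sqrt{\eta_\ell}$ to (A6). For the good values,

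$$
{\sum_{\rm good}}'\,\frac1k\langle\varphi_{\Lambda k},W_\Lambda\varphi_{\Lambda k}\rangle=w+O(\eta_\ell).
$$

We now use first quantization, with the fermion as particle 1. Let $\mathcal S$ be the projector that symmetrizes over the $k$ particles in $\Lambda$. Averaging $B_\Lambda$ over which of them is the fermion gives $W_\Lambda/k$, so $\mathcal S(B_\Lambda-W_\Lambda/k)\mathcal S=0$. For good $k$ these operators are bounded by a constant $c_\ell$. Therefore

$$
|\langle B\rangle-w|\le c\sqrt{\eta_\ell}+c_\ell\sqrt Z,\qquad Z={\sum_{\rm good}}'\|(1-\mathcal S)\varphi_{\Lambda k}\|^2. \tag{A8}
$$

### 3. Local symmetrization

Let $\Psi>0$ be the symmetric $N$-particle ground state of $H_0$, with energy $E(N)\ge E_0$. Put $h=H_0-E(N)$, $G=e^{-\tau h}$ with $\tau>0$, and $q=\varphi/\Psi$. The kernel $G(X,X')$ between configurations is symmetric and nonnegative, and $G\Psi=\Psi$. Thus

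$$
\frac12\sum_{X,X'}G(X,X')\Psi(X)\Psi(X')[q(X)-q(X')]^2=\langle1-G\rangle\le\tau\delta. \tag{A9}
$$

Let $h_\Lambda$ be $h$ with the hopping deleted on all bonds touching $\Lambda$. Define $G_\Lambda=e^{-\tau h_\Lambda}$ and $R=G_\Lambda\Psi/\Psi$. Deleting hopping lowers the kernel, so $0\le R\le1$. The function $R$ is symmetric in all particles.

Call a configuration good if the fermion is in $\Lambda$ and $k$ is good. For good $X$ and any permutation $\pi$ of the particles in $\Lambda$,

$$
G(X,\pi X')\ge\gamma\,G_\Lambda(X,X'), \tag{A10}
$$

with $\gamma=\gamma(\tau,\ell)>0$. To see this, delete from $G$ only the hopping across the boundary. The kernel decreases and factorizes into an inside and an outside part. The outside part is the same as in $G_\Lambda$. The inside part is strictly positive between any two placements of the $k$ particles, and there are finitely many cases.

Let $\pi_j$ exchange particles 1 and $j$. Since $\varphi$ is symmetric in the bosons, $\mathcal S\varphi(X')$ is the average of $\varphi(\pi_jX')$ over the $k$ particles $j$ in $\Lambda$. Hence

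$$
Z\le\ell^{-d}\sum_\Lambda\sum_{X'\,{\rm good}}\frac1k\sum_j[\varphi(X')-\varphi(\pi_jX')]^2 .
$$

We insert $1=R(X')+[1-R(X')]$ and bound the two parts separately.

In the first part we use $R(X')\Psi(X')^2=\sum_XG_\Lambda(X,X')\Psi(X)\Psi(X')$. Here $X$ and $X'$ agree inside $\Lambda$, so $X$ is good too. We also use

$$
[q(X')-q(\pi_jX')]^2\le2[q(X)-q(X')]^2+2[q(X)-q(\pi_jX')]^2 .
$$

Since $\Psi(\pi_jX')=\Psi(X')$, Eqs. (A9) and (A10) bound this part by $8\tau\delta/\gamma$.

The second part is at most $4\ell^{-d}\sum_\Lambda\langle\psi,(1-R)\psi\rangle$, where $\psi=P_\Lambda\varphi$. The inequality $2q(X)q(X')\le q(X)^2+q(X')^2$ gives $\langle\psi,G_\Lambda\psi\rangle\le\langle\psi,R\psi\rangle$. Consequently

$$
\langle\psi,(1-R)\psi\rangle\le\langle\psi,(1-G_\Lambda)\psi\rangle\le\tau\langle\psi,h_\Lambda\psi\rangle .
$$

Since $h_\Lambda$ commutes with $P_\Lambda$, Eq. (A7) bounds this part by $4\tau(\delta+c\ell^d)$. Altogether,

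$$
Z\le\frac{8\tau\delta}{\gamma(\tau,\ell)}+4\tau(\delta+c\ell^d). \tag{A11}
$$

No constant depends on $L$. Letting $\theta\to0$, then $\tau\to0$, and then $\ell\to\infty$ in (A8) and (A11), we obtain $\langle B\rangle\to w$. Equations (A3) and (A4) give $\theta\langle B\rangle\le E_1-E_0\le\theta w_L$, which proves Eq. (13).

Finally, $A(\omega)$ is supported on $\omega\ge E_1-E_0$, and its mean $\theta w_L$ exceeds this threshold by only $o(\theta)$. Markov's inequality gives Eq. (11). ∎

## Appendix B: Proof of Statement II

We work in the frame of the boson, as in the Lee–Low–Pines transformation [20]. Put $m=m_f$ and $U=U_{bf}$. To a fermionic operator $O$ that lowers $N_f$ by one, associate $X_O=\sum_xb_x^\dagger\,\tau_x(O)$, where $\tau_x$ is the translation by $x$. In particular $Q=X_{f_0}$. In the state without bosons,

$$
\langle\{X_{O'},X_O^\dagger\}\rangle/V=\langle O^\dagger O'\rangle\equiv(O,O').
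$$

In infinite volume this inner product defines a separable Hilbert space. By Wick's theorem it is a direct sum of sectors with $r$ particles $\mathbf p_i$ and $r+1$ holes $\mathbf k_j$ [21]. Each sector is an $L^2$ space with weight $\prod_i(1-\nu_{\mathbf p_i})\prod_j\nu_{\mathbf k_j}$, where $\nu$ is the Fermi distribution.

On states without bosons, $[H,X_O]=X_{\mathcal LO}$ with

$$
\mathcal L=\mathcal L_0+U\hat n-\alpha\,\varepsilon_{\mathbf P}. \tag{B1}
$$

Here $\hat n$ is left multiplication by $f_0^\dagger f_0$, which is an orthogonal projector. The boson momentum is $\mathbf P=\sum_j\mathbf k_j-\sum_i\mathbf p_i$, and $\mathcal L_0$ is multiplication by

$$
\frac1m\Big(\varepsilon_{\mathbf P}+\sum_i\varepsilon_{\mathbf p_i}-\sum_j\varepsilon_{\mathbf k_j}\Big). \tag{B2}
$$

The operators $\hat n$ and $\varepsilon_{\mathbf P}$ are bounded, so the Dyson series in them converges uniformly in $L$. Each term is a free-fermion correlator. The finite-volume correlation functions therefore converge to those generated by (B1).

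We claim that the kernel of $\mathcal L_0+U\hat n$ is spanned by $f_0$ for all but countably many $U$.

Let $O$ and $O'$ be zero modes for $U\ne U'$. Self-adjointness of $\mathcal L_0$ gives $(U-U')(O,\hat nO')=0$, so $\hat nO$ and $\hat nO'$ are orthogonal. A separable space contains only countably many mutually orthogonal nonzero vectors. Outside a countable set of $U$, every zero mode therefore obeys $\hat nO=0$, and hence also $\mathcal L_0O=0$.

For $r\ge1$ the function (B2) is a nonconstant trigonometric polynomial, so its zero set has measure zero. For $r=0$ it vanishes identically. Thus $\mathcal L_0O=0$ means that $O$ is linear in the annihilation operators. For such $O$, Wick's theorem gives

$$
\|\hat nO\|^2=(O,O)(f_0,f_0)-|(f_0,O)|^2 .
$$

This vanishes exactly when $O\propto f_0$, which proves the claim.

The operator $Y$ of Sec. II D corresponds to the vector $(\varepsilon_{\mathbf P}-\langle K_f\rangle/N)f_0$. This is orthogonal to $f_0$, so $\mathcal D=0$. The perturbation $\alpha\varepsilon_{\mathbf P}$ tends to zero in norm, so $\sigma_\alpha\to\sigma_0$ weakly. Equation (12) now gives Eq. (11). ∎

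## Appendix C: Second-order shift in the normal phase

We take equal masses, measure $\omega$ from $-\Delta\mu$, and expand in $g_{bb}=4\pi a_{bb}/m$ and $g_{bf}=4\pi a_{bf}/m$. Let $\Delta g=g_{bf}-g_{bb}$. In this appendix $b_i$ and $f_i$ denote the ideal Bose and Fermi distributions at momentum $\mathbf k_i$. With $\mathbf k_2=\mathbf k_3+\mathbf k_4-\mathbf k_1$, define

$$
\xi=\frac{k_1^2+k_2^2-k_3^2-k_4^2}{2m}=\frac{(\mathbf k_1-\mathbf k_3)\cdot(\mathbf k_1-\mathbf k_4)}m,\qquad J[X]=\mathrm P\!\!\int\frac{d^3k_1\,d^3k_3\,d^3k_4}{(2\pi)^9}\frac X\xi .
$$

At fixed densities, the free energy through second order is

$$
\frac{F-F_0}V=g_{bb}n_b^2+g_{bf}n_bn_f-2g_{bb}^2J[b_1b_3b_4]-g_{bf}^2J[(b_1-f_1)b_3f_4]. \tag{C1}
$$

The second-order terms come from the weights $b_3b_4(1+b_1)(1+b_2)$ and $b_3f_4(1+b_1)(1-f_2)$. Their quartic parts drop out because $\xi$ is odd under $(1,2)\leftrightarrow(3,4)$. Their quadratic parts are absorbed by the renormalization $U=g+g^2mI/2$.

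To evaluate $J$, expand each distribution as $\sum_rp_r\,e^{-rk^2/2mT}$. In the term $(r,s,t)$, the vectors $\mathbf k_1-\mathbf k_3$ and $\mathbf k_1-\mathbf k_4$ are Gaussian. Per component, their variances are $v_1=mT(1/r+1/s)$ and $v_2=mT(1/r+1/t)$, and their covariance is $v=mT/r$. The principal-value average of their inverse scalar product is

$$
\operatorname{Im}\int_0^\infty\frac{du}{[1-2ivu+(v_1v_2-v^2)u^2]^{3/2}}=\operatorname{Im}\frac1{\sqrt{v_1v_2-v^2}-iv}=\frac v{v_1v_2}.
$$

Including the normalization $\lambda^{-9}(rst)^{-3/2}$, we find

$$
J[x_1y_3z_4]=\frac{S_{x|yz}}{T\lambda^9}. \tag{C2}
$$

The centroid is $2\Delta U\langle D\rangle/N$, with $\langle D\rangle=\partial F/\partial U_{bb}+\partial F/\partial U_{bf}$. Equation (C1) gives

$$
\bar\omega=2\Delta g\,n_b-\frac{4\Delta g}{n}J\big[2g_{bb}b_1b_3b_4+g_{bf}(b_1-f_1)b_3f_4\big]+\frac{mI\,\Delta g^2}{n}\,n_b(n_b-n_f). \tag{C3}
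$$

The line is displaced from the centroid by the second-order self-energy. The relevant operator is $[B,Q^\dagger]=\Delta U\sum_xf_x^\dagger b_x^\dagger b_xb_x$. Its singly contracted part is proportional to $Q^\dagger$ and is already included in (C3). The other one-body supercharges are separated from $Q$ by the exchange energy $g_{bf}n$ [6]. They couple to $Q$ only at order $g^2$, and so shift it at order $g^3$.

The remaining part creates states of energy $\xi$ with weight

$$
\frac{2\Delta g^2}{n}\big[(1+b_1)(1-f_2)b_3b_4+b_1f_2(1+b_3)(1+b_4)\big].
$$

The shift is $-J$ applied to this weight. The quartic terms cancel each other, and the quadratic terms $b_3b_4+b_1f_2$ cancel the last term of (C3). After relabeling the momenta, the cubic terms give

$$
-\frac{2\Delta g^2}{n}J\big[(b_1-f_1)b_3b_4-2b_1b_3f_4\big]. \tag{C4}
$$

We add (C4) to the finite part of (C3) and use (C2) together with $4\pi/m=2T\lambda^2$. Restoring the leading mass term from Eq. (9) gives Eq. (15).
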